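\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BH}{\mathbb H}
\newcommand{\BE}{\mathbb E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\err}{err}

\title[Convergence of normalized Betti numbers]{A short proof of the convergence of normalized Betti numbers for locally symmetric spaces}
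\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abert, Bergeron, Biringer and Gelander proved that if $X$ is an irreducible symmetric space of noncompact type and dimension at least four, then $b_k(M_n)/\vol(M_n)$ converges along every Benjamini--Schramm convergent sequence of finite volume $X$-manifolds. We give a much shorter proof. Up to a small error, $b_k(M)$ is the rank of the map on homology between two nested thick parts of $M$, and this rank can be read off from a single Poisson sample. The error is bounded by stratifying $M$ with the logarithms of small deck transformations. We also point out that in dimension two the theorem requires the volumes to tend to infinity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much of the homology of a manifold can be seen from the neighborhood of a random point? For finite simplicial complexes of bounded degree, Elek \cite{Elek} showed that such neighborhoods determine the Betti numbers up to a small multiple of the number of vertices. Elek and Bowen \cite{Bowen} carried the idea over to manifolds with a lower bound on the injectivity radius. Our subject is the theorem of Abert, Bergeron, Biringer and Gelander \cite{ABBG}, which removes that bound for locally symmetric spaces.

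Throughout, $X$ is an irreducible symmetric space of noncompact type and $d=\dim X$. An \emph{$X$-manifold} is a quotient $M=\Gamma\backslash X$ by a discrete, torsion free group of isometries. Homology has real coefficients. We write $\ell(p)$ for twice the injectivity radius at $p$. The function $\ell$ is $2$-Lipschitz, and we put
$$M_{\geq a}=\{\ell\geq a\},\qquad M_{<a}=\{\ell<a\}.$$

Let $\cM$ be the space of pointed complete Riemannian manifolds with the topology of smooth convergence. It is metrizable \cite{AB}, and the pointed $X$-manifolds form a closed subset $\cM_X$. If $M$ has finite volume, a uniformly random base point defines a probability measure on $\cM$. A sequence $(M_n)$ \emph{Benjamini--Schramm (BS) converges} if these measures converge weakly. It \emph{BS-converges to $X$} if the limit is the point mass at $X$, or equivalently if $\vol((M_n)_{<R})/\vol(M_n)\to0$ for all $R$.

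\subsection{Main results}

\begin{theorem}[{\cite[Theorem 1.3]{ABBG}}]\label{main}
Let $(M_n)$ be a BS-convergent sequence of finite volume $X$-manifolds. Assume that $d\geq4$, or that $d=2$ and $\vol(M_n)\to\infty$. Then $b_k(M_n)/\vol(M_n)$ converges for every $k$.
\end{theorem}

Dehn filling gives counterexamples when $d=3$, see \cite{ABBG}. In the arXiv version of that paper the only hypothesis is $d\neq3$, but for $d=2$ the statement is false without a condition on the volumes. Take a closed hyperbolic surface of genus two and pinch a nonseparating geodesic, keeping the other Fenchel--Nielsen coordinates fixed. The resulting surfaces $M_n$ converge geometrically to a twice punctured torus $M$, and all the areas equal $4\pi$. So $M_1,M,M_2,M,\ldots$ BS-converges, while $b_1$ alternates between $4$ and $3$. This correction is the only difference between the two statements.

Our argument also gives the following, including the case $X=\BH^3$, which is handled in \cite{ABBG} by appeal to a separate heat kernel estimate.

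\begin{corollary}[{\cite[Corollaries 1.4 and 1.5]{ABBG}}]\label{cor}
If finite volume $X$-manifolds $M_n$ BS-converge to $X$, then $b_k(M_n)/\vol(M_n)$ tends to the $L^2$-Betti number $b_k^{(2)}(X)$. When $\rank X\geq2$, this applies to every sequence of pairwise non-isometric finite volume $X$-manifolds.
\end{corollary}

Cases of the corollary have been obtained in other ways: by spectral methods in \cite{7s}, by ultraproducts in Carderi \cite{Carderi}, and by arithmetic methods for uniform lattices in Fr\k{a}czyk--Hurtado--Raimbault \cite{FHR}. We know of no proof of Theorem \ref{main} other than the original one. The paper \cite{ABBG} also contains two theorems in variable curvature, which we do not discuss.

\subsection{The proof, and its relation to earlier work}

The original proof has three substantial parts. It builds random nets that vary continuously on a space of metric measure spaces. It uses the techniques of \cite{Gel04} to show that their nerves have the homotopy type of a thick part with boundary. In higher rank, it bounds the homology of the thin part by adapting the Morse theory of Ballmann--Gromov--Schroeder \cite[\S\S12--13]{BGS}. Two changes let us do without this machinery.

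First, we never determine the homotopy type of a nerve. We compute only the rank of $H_k(P)\to H_k(Q)$ for two nested thick parts $P\subset Q$. A deformation retract is squeezed between them, so the shapes of their boundaries do not matter, and a crude random sample is enough. This is \S\ref{thick}.

Second, we measure a deck transformation $\exp\xi$ by the norm of $\xi$ in the Lie algebra, instead of by its displacement. Passing to finite index subgroups and to stable powers then becomes unnecessary, and the critical point analysis reduces to one identity for triangular matrices. The minimum sets of these norms stratify $M$, and the strata are reassembled by the Thom isomorphism. This is \S\S\ref{logs}--\ref{singular}.

Many of the ingredients are borrowed. Nerves of Poisson samples are due to Elek and Bowen, the thinning rule we use is Mat\'ern's, and Lemma \ref{luck} is L\"uck's integrality argument \cite{Luck}. That argument has been applied to persistent Betti numbers of complexes by Hino--Kanazawa \cite{HK}. Norms of logarithms go back to Kazhdan--Margulis \cite{KM}, and their critical points are the minimal vectors of Kempf--Ness \cite{KN}. The function in Lemma \ref{retract} is modeled on Gelander's in \cite{Gel11}. Counting singular submanifolds by moving away from them orthogonally, as in Lemma \ref{exit}, is the idea of \cite[\S12]{BGS}. The role of the hypothesis $d\geq4$ is taken from \cite[\S3.1]{ABBG}.

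Besides textbook material, the proof of Theorem \ref{main} quotes two results. One is the Zassenhaus lemma, stated in \S\ref{logs}. The other enters exactly as it does in \cite{ABBG}.

\begin{theorem}[{\cite[Theorem 1.5]{7s}}]\label{rigid}
If $\rank X\geq2$, every sequence of pairwise non-isometric finite volume $X$-manifolds BS-converges to $X$.\footnote{In \cite{7s} the lattices lie in the identity component of the isometry group. The general case follows by intersecting with that component: the index is bounded, and only finitely many lattices have a given intersection, since a lattice has finite index in its normalizer.}
\end{theorem}

\section{Simplicial approximation of nested thick parts}\label{thick}

For $P\subset Q$, let $b_k(P\to Q)$ be the rank of $H_k(P)\to H_k(Q)$. Given $0<a'\leq a\leq1$, call a pair of subsets of $M$ \emph{$(a,a')$-admissible} if
$$M_{\geq a}\subset P\subset M_{\geq a/4},\qquad P\cup M_{\geq a'}\subset Q.$$

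\begin{proposition}\label{local}
Given $k,a,a'$ and $\eta>0$, there is a bounded continuous function $\varphi:\cM_X\to\BR$ with the following property. Suppose that $M$ has finite volume, and that $\beta,\Delta$ are numbers with $|b_k(P\to Q)-\beta|\leq\Delta$ for all $(a,a')$-admissible pairs in $M$. Then
$$\Big|\int_M\varphi(M,p)\,dp-\beta\Big|\leq\Delta+\eta\vol(M).$$
\end{proposition}

We will need to approximate the rank of a matrix by a trace.

\begin{lemma}\label{luck}
There are numbers $\eta_m\to0$ such that if $A$ is an integer matrix with $n$ columns and $L\geq\max\{1,\|A\|^2\}$, then
$$\big|\rank A-\tr\big(I-(I-A^TA/L)^m\big)\big|\leq\eta_m\,n\log L.$$
\end{lemma}

\begin{proof}
Let $\eta_m$ be the supremum of $(1-x)^m/\log(1/x)$ over $0<x<1$. This ratio is at most $(1-x)^{m-1}$ and at most $1/\log(1/x)$, so $\eta_m\to0$. The product of the nonzero eigenvalues $\nu_i$ of $A^TA$ is a positive integer. The quantity to be bounded is therefore
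$$\sum_i(1-\nu_i/L)^m\leq\eta_m\sum_i\log(L/\nu_i)\leq\eta_m\,n\log L.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Put $r=a'/100$. We write $c,C$ for positive constants depending only on $X,k,a,a'$.

\smallskip
\emph{Step 1: nerves.} For a locally finite set $\Pi\subset M$ and $t\in[1,2]$, let
$$\Pi_1=\{v\in\Pi:\ell(v)>ta/3\},\qquad\Pi_2=\{v\in\Pi:\ell(v)>ta'/3\}.$$
Let $K_i$ be the nerve of the open balls $B(v,tr)$, $v\in\Pi_i$, so that $K_1$ is a full subcomplex of $K_2$. For finite $\Pi$, set $\rho(\Pi)=b_k(K_1\to K_2)$. Then
\begin{equation}\label{four}
\rho(\Pi)=\dim C_k(K_1)-\rank\partial_k^{K_1}-\rank\partial_{k+1}^{K_2}+\rank\bar\partial,
\end{equation}
where $\bar\partial:C_{k+1}(K_2)\to C_k(K_2)/C_k(K_1)$ is induced by the boundary. Indeed, the first two terms count the cycles of $K_1$, and the last two subtract those that bound in $K_2$. We regard the first term as the rank of an identity matrix. Adding a simplex changes each of the four ranks by at most one.

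Let $P\subset Q$ be the unions of the two families of balls. A nonempty intersection of these balls lifts to a convex subset of $X$. The nerve lemma is natural under inclusions of covers \cite[\S4.G]{Hatcher}, so $\rho(\Pi)=b_k(P\to Q)$. If every point of $M_{\geq a'}$ is at distance less than $r$ from $\Pi$, then $(P,Q)$ is admissible because $\ell$ is $2$-Lipschitz. In that case $|\rho(\Pi)-\beta|\leq\Delta$.

\smallskip
\emph{Step 2: sampling.} Let $\Pi^0$ be a Poisson process on $M$ of intensity $\lambda\geq1$, and choose $t\in[1,2]$ uniformly and independently. Put $\delta=e^{-\lambda}$. Let $\Pi$ consist of the points of $\Pi^0$ that have no other point of $\Pi^0$ within distance $t\delta$.

Fix a maximal $r/2$-separated subset of $M_{\geq a'}$. It has at most $C\vol(M)$ points. Call one of these points $y$ \emph{vacant} if $B(y,r/2)$ misses $\Pi$. In that event, either the ball misses $\Pi^0$, or it contains one of two points of $\Pi^0$ at distance at most $2\delta$. Hence
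$$\mathbb P(y\text{ is vacant})\leq e^{-c\lambda}+C\lambda^2\delta.$$
Let $\Pi^+$ be $\Pi$ together with the vacant points. By Step 1, $|\rho(\Pi^+)-\beta|\leq\Delta$. A vacant point $y$ lies in at most $(C+|\Pi^0\cap B(y,4r)|)^{k+1}$ simplices of dimension $k$ or $k+1$ in the nerves of $\Pi^+$. The second moment of this bound is at most $C\lambda^{2k+2}$. By \eqref{four} and Cauchy--Schwarz,
$$\BE\,|\rho(\Pi^+)-\rho(\Pi)|\leq C\lambda^{k+1}\big(e^{-c\lambda}+\lambda^2e^{-\lambda}\big)^{1/2}\vol(M).$$
We may thus fix $\lambda$, independently of $M$, so that
\begin{equation}\label{sample}
|\BE\,\rho(\Pi)-\beta|\leq\Delta+\tfrac\eta2\vol(M).
\end{equation}

\smallskip
\emph{Step 3: a local formula.} The set $\Pi_2$ is $\delta$-separated and lies in $M_{\geq a'/3}$. So there is a constant $D$, independent of $M$, such that $K_2$ has degree at most $D$ and at most $D\vol(M)$ simplices. The four matrices in \eqref{four} have entries $0,\pm1$ and uniformly bounded norms. Apply Lemma \ref{luck} to each of them with a large fixed $m$, and share each diagonal entry of the resulting matrices equally among the vertices of the corresponding simplex. We get
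\begin{equation}\label{weights}
\Big|\rho(\Pi)-\sum_{v\in\Pi_2}w(v)\Big|\leq\tfrac\eta2\vol(M),
\end{equation}
where $w(v)$ is uniformly bounded and depends only on the isomorphism type of the $(m+1)$-ball around $v$ in the pair $(K_2,K_1)$.

Choose a continuous function $\chi\geq0$, supported in $[0,r)$, such that $\chi(\dist(x,\cdot))$ has integral one on $X$. For any pointed $X$-manifold, possibly of infinite volume, define
$$\varphi(M,p)=\BE\,\Psi,\qquad\Psi=\sum_{v\in\Pi_2}w(v)\,\chi(\dist(p,v)).$$
Since $\Pi$ is $\delta$-separated, $\Psi$ is uniformly bounded. The balls $B(v,r)$, $v\in\Pi_2$, are embedded, so in finite volume $\int_M\varphi=\BE\sum_vw(v)$. The required inequality now follows from \eqref{sample} and \eqref{weights}.

\smallskip
\emph{Step 4: continuity.} There is a fixed $R$ such that $\Psi$ depends only on $t$ and $\Pi^0\cap B(p,R)$. Suppose $(M_n,p_n)\to(M,p)$, and let $f_n$ be the associated almost isometric embeddings. On $U=B(p,R+1)$, the pulled back volume measures converge in total variation, and hence so do the laws of the pulled back Poisson processes. Up to an error tending to zero, we can therefore compute $\varphi(M_n,p_n)$ from the sample $f_n(\Pi^0\cap U)$, where $\Pi^0$ is the process on $M$.

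Fix the finite set $\Pi^0\cap U$. The two nerves are determined by comparing finitely many numbers with fixed multiples of $t$. These numbers are the distances between sample points, the values of $\ell$ at sample points, and the radii $\min_x\max_i\dist(x,v_i)$ of subsets of the sample. Each is the limit of its counterpart in $M_n$. (For $\ell$, geodesic loops pass to the limit, and they persist under perturbation because there are no conjugate points.) So, for all but finitely many $t$, the nerves eventually agree and the values of $\Psi$ converge. Bounded convergence gives $\varphi(M_n,p_n)\to\varphi(M,p)$.
\end{proof}

\section{Short logarithms and a stratification}\label{logs}

Our next task is to find $a,a'$ for which all admissible pairs approximately compute $b_k(M)$.

\subsection{Norms on the Lie algebra}

Let $G$ be the isometry group of $X$, with Lie algebra $\fg$ and Killing form $B$. Each $x\in X$ determines a Cartan involution $\theta_x$, a decomposition $\fg=\fk_x\oplus\fp_x$, and an inner product $\langle\xi,\zeta\rangle_x=-B(\xi,\theta_x\zeta)$. We scale $X$ so that $\fp_x\cong T_xX$ isometrically. When $x$ is understood, put $\xi^*=-\theta_x\xi$. Then $\ad\xi^*$ is the adjoint of $\ad\xi$, and $\|\xi\|_x$ is the Hilbert--Schmidt norm of $\ad\xi$. Set
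$$q_\xi(x)=\|\xi\|_x^2,\qquad m_\xi=\inf_Xq_\xi,\qquad\Min(\xi)=\{x:q_\xi(x)=m_\xi\}.$$
The set $\Min(\xi)$ may be empty.

\begin{lemma}\label{norm}
The function $q_\xi$ is convex, $\|\xi\|_y\leq e^{\dist(x,y)}\|\xi\|_x$, and $\nabla q_\xi(x)=-2[\xi,\xi^*]$. In particular, $x\in\Min(\xi)$ if and only if $\ad\xi$ is a normal operator at $x$.

Suppose $S\subset\fg\setminus\{0\}$ and $Y=\bigcap_{\xi\in S}\Min(\xi)$ is nonempty. Then $Y$ is a complete totally geodesic submanifold, equal to $X$ only if $S=\emptyset$. If $\zeta$ commutes with $S$, then:
\begin{enumerate}
\item at each $y\in Y$, $\zeta^*$ commutes with $S$ and $\nabla q_\zeta$ is tangent to $Y$;
\item the nearest point projection to $Y$ does not increase $q_\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in\fp_x$, the operator $\ad u$ is self-adjoint, and its eigenvalues satisfy $|\alpha|\leq\|u\|_x$. Writing $\xi=\sum\xi_\alpha$ in eigenvectors,
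$$q_\xi(\exp(tu)x)=\sum_\alpha e^{-2\alpha t}\|\xi_\alpha\|_x^2.$$
The derivative at $0$ is $-2\langle[u,\xi],\xi\rangle_x=-2\langle u,[\xi,\xi^*]\rangle_x$. This proves the first paragraph.

The displayed function is constant if $[u,\xi]=0$, and is strictly convex otherwise. So for $y\in Y$, the convex set $Y$ is the submanifold $\{\exp(u)y:u\in\fp_y,\ [u,S]=0\}$. It is proper if $S\neq\emptyset$, since $\fp_y$ generates $\fg$ and $\fg$ has no center. A normal operator has the same kernel as its adjoint, so the centralizer of $S$ is stable under $*$ at $y$. Hence $[\zeta,\zeta^*]\in T_yY$, which gives (1). By (1), $q_\zeta$ has zero initial derivative along geodesics orthogonal to $Y$, so (2) follows from convexity.
\end{proof}

Now let $M=\Gamma\backslash X$ have finite volume. A \emph{logarithm} is a nonzero $\xi\in\fg$ with $\exp\xi\in\Gamma$. The Zassenhaus lemma \cite[Theorem 8.16]{Rag} provides an identity neighborhood in $G$ whose intersection with any discrete subgroup lies in a connected nilpotent Lie subgroup. We use it as follows.

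\begin{lemma}\label{zass}
There is $\epsilon=\epsilon(X)\in(0,1/2)$ such that for all $\Gamma$ and $x$, the set $\Lambda$ of logarithms with $\|\xi\|_x\leq\epsilon$ is finite, $\exp\xi\neq1$ for $\xi\in\Lambda$, and:
\begin{enumerate}
\item if $\xi\in\Lambda$ and $\Min(\xi)\neq\emptyset$, then $\xi$ commutes with $\Lambda$;
\item if $\xi_i\in\Lambda$, $c_i>0$ and $\sum c_i\nabla q_{\xi_i}(x)=0$, then $x\in\Min(\xi_i)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\epsilon$, the set $\exp\Lambda$ lies in a connected nilpotent group $N$, and $\ad\xi=\log\Ad(\exp\xi)$ is given by the logarithmic series when $\|\xi\|_x\leq\epsilon$. In particular $\exp$ is injective on this ball, so $\Lambda$ is finite and $1\notin\exp\Lambda$.

Split $\fg\otimes\mathbb C$ into generalized weight spaces for $N$. In a suitable basis of each, $N$ acts by upper triangular matrices with constant diagonal. By the logarithmic series, so does $\ad\xi$ for every $\xi\in\Lambda$. If $\Min(\xi)\neq\emptyset$, then $\ad\xi$ is diagonalizable, hence scalar on each weight space. This gives (1).

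For (2), Gram--Schmidt gives an orthonormal basis in which all $A_i=\ad\xi_i$ are upper triangular. If $A=(a_{pq})$ is upper triangular, the trace of the top left $j\times j$ corner of $[A,A^*]$ is $\sum_{p\leq j<q}|a_{pq}|^2$. So $\sum c_i[A_i,A_i^*]=0$ forces every $A_i$ to be diagonal, and hence normal.
\end{proof}

We also record a consequence of compactness. For each $s>0$ there is an integer $C_0(s)$ such that for all $x,y\in X$:
\begin{equation}\label{pigeon}
\parbox{0.82\textwidth}{among any $C_0(s)+1$ elements $g\in G$ with $\dist(y,gx)\leq6$, there are two with $g^{-1}g'=\exp\xi$ and $\|\xi\|_x<s$.}
\end{equation}
Let $\sigma(x)$ be the least norm at $x$ of a logarithm; this is a function on $M$. The orbit $t\mapsto\exp(t\xi)x$ has speed at most $\|\xi\|_x$, which gives the first implication below. Applying \eqref{pigeon} to the powers of an element of $\Gamma$ gives the second:
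\begin{equation}\label{compare}
\sigma(x)\leq\epsilon\ \Rightarrow\ \ell(x)\leq\sigma(x),\qquad\quad\sigma(x)\geq s\ \Rightarrow\ \ell(x)\geq1/C_0(s).
\end{equation}

\subsection{The strata}

Put $\epsilon_j=3^{-j-1}\epsilon$ and $s_0=\epsilon_d/27$, and fix $0<s\leq s_0$. Call a logarithm $\xi$ \emph{short} if $m_\xi<s^2$. For $x\in X$, let
$$S(x)=\{\xi\text{ short}:x\in\Min(\xi)\},\qquad Y(x)=\bigcap_{\xi\in S(x)}\Min(\xi),$$
where an empty intersection is $X$. The elements of $S(x)$ are exactly the short $\xi$ with $Y(x)\subset\Min(\xi)$, so $S(x)$ and $Y(x)$ determine each other. A \emph{stratum} $Z$ is the set of all points at which they take given values $S$ and $Y$. It is \emph{singular} if $S\neq\emptyset$. We write $\Gamma_Z$ for its stabilizer, which is also the stabilizer of $Y$.

A short $\xi$ has norm less than $s$ on $\Min(\xi)$. By Lemmas \ref{norm} and \ref{zass}, the sets $\Min(\xi)$ with $\xi$ short therefore form a locally finite family, and $Y(y)\supset Y(x)$ for $y$ near $x$. It follows that each stratum $Z$ is open in its $Y$, that $\{x:\dim Y(x)\geq j\}$ is open in $X$, and that the $j$-dimensional strata form a closed submanifold of this open set.

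Let $\Sigma_s\subset M$ be the image of the singular strata, and define
$$\err_s(M)=\sum_i\dim H_i(M,M\setminus\Sigma_s).$$

\begin{lemma}\label{retract}
Let $Z$ be a stratum and let $s\leq\tau\leq\epsilon/2$. For $y\in Z$, let $\sigma_Z(y)$ be the infimum of $\|\xi\|_y$ over short $\xi\notin S$. Then $Z$ deformation retracts, $\Gamma_Z$-equivariantly, onto a subset that contains $\{\sigma_Z\geq2\tau\}$ and is contained in $\{\sigma_Z\geq\tau\}$.
\end{lemma}

\begin{proof}
Take a smooth function $h$ on $(0,\infty)$ that tends to infinity at $0$, has $h'<0$ on $(0,2\tau^2)$, and vanishes on $[2\tau^2,\infty)$. Define
$$F(y)=\sum_{\xi\text{ short},\ \xi\notin S}h\big(q_\xi(y)-m_\xi\big),\qquad y\in Z.$$
A nonzero term has $q_\xi(y)<3\tau^2<\epsilon^2$. So the sum is locally finite, and $F$ is smooth and $\Gamma_Z$-invariant.

If $\xi$ contributes at $y$, it commutes with $S$ by Lemma \ref{zass}(1), so $\nabla q_\xi(y)$ is tangent to $Z$ by Lemma \ref{norm}(1). If $y$ were also critical for $F$, Lemma \ref{zass}(2) would give $\xi\in S(y)=S$, a contradiction. Thus $F$ has no positive critical values.

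A sublevel set of $F$ is closed in $Y$, since $F$ tends to infinity at $Y\setminus Z$. Moreover, $\sigma$ is bounded below on it. For short logarithms outside $S$ this comes from the bound on $F$; the finitely many elements of $S$ have constant norm on $Y$; and all other logarithms have norm at least $s$. By \eqref{compare}, the sublevel set projects into a thick part of $M$, which is compact. The translates of $Y$ form a locally finite family, so $\Gamma_Z\backslash Y\to M$ is proper. Hence $F$ is proper on $\Gamma_Z\backslash Z$.

The gradient flow now retracts $Z$ onto $\{F\leq h(\tau^2)\}$. On this set $\sigma_Z\geq\tau$, and $F$ vanishes wherever $\sigma_Z\geq2\tau$.
\end{proof}

\begin{proposition}\label{sandwich}
For each $s\leq s_0$ there are $s'\leq s$ and $a'\leq a\leq1$, all positive and depending only on $X$ and $s$, such that every $(a,a')$-admissible pair in a finite volume $X$-manifold $M$ satisfies
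$$|b_k(P\to Q)-b_k(M)|\leq\err_s(M)+\err_{s'}(M).$$
\end{proposition}

\begin{proof}
Apply Lemma \ref{retract} to the nonsingular stratum, with $\tau=s$. We get a deformation retract $R_s$ of $M\setminus\Sigma_s$ with $\{\sigma\geq2s\}\subset R_s\subset\{\sigma\geq s\}$. Put $a=\min\{s,1/C_0(s)\}$, $s'=a/8$ and $a'=\min\{a,1/C_0(s')\}$. By \eqref{compare},
$$R_s\subset M_{\geq a}\subset P\subset M_{\geq a/4}\subset R_{s'}\subset M_{\geq a'}\subset Q.$$
Therefore $b_k(R_s\to M)\leq b_k(P\to Q)\leq b_k(R_{s'})$. By the exact sequence of a pair, the left side is at least $b_k(M)-\err_s(M)$, and the right side is at most $b_k(M)+\err_{s'}(M)$.
\end{proof}

\section{The singular set and Theorem \ref{main}}\label{singular}

It remains to estimate $\err_s(M)$. Call $x\in X$ \emph{good} if every short $\xi$ with $\|\xi\|_x<\epsilon_j$ belongs to $S(x)$, where $j=\dim Y(x)$. This notion descends to $M$. By Lemma \ref{retract} with $\tau=\epsilon_j$, every stratum deformation retracts onto a set of good points. Since $e^3s\leq\epsilon_d$, Lemma \ref{norm} gives
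\begin{equation}\label{near}
x\text{ good and }\dist(x,y)\leq3\quad\Longrightarrow\quad S(y)\subset S(x).
\end{equation}
In particular, two good points within distance $3$ lie in the same stratum. From now on, a set is \emph{separated} if its points are more than $1$ apart.

\subsection{Counting good points}

Let $x$ be a good point of a singular stratum, with $Y=Y(x)$ and $j=\dim Y$. Among the intersections of subfamilies of $\{\Min(\xi):\xi\in S(x)\}$ that properly contain $Y$, choose a minimal one $Y'$; it may be $X$. Put $j'=\dim Y'>j$ and $S'=\{\xi\in S(x):Y'\subset\Min(\xi)\}$. By minimality,
\begin{equation}\label{cut}
Y'\cap\Min(\xi)=Y\qquad\text{for all }\xi\in S(x)\setminus S'.
\end{equation}
Follow any ray from $x$ that lies in $Y'$ and is orthogonal to $Y$. By \eqref{cut} and convexity, the norm of each $\xi\in S(x)\setminus S'$ increases to infinity along it. Stop at the point $z$ where the least of these norms equals $\epsilon_{j'}$. We call $z$ an \emph{exit} from $x$.

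\begin{lemma}\label{exit}
The point $z$ is good, $Y(z)=Y'$, and $\ell(z)<1$. If $z_1,z_2$ are exits from $x_1,x_2$ and $\dist(z_1,z_2)\leq1$, then $Y(x_1)=Y(x_2)$ and $\dist(x_1,x_2)\leq1$.
\end{lemma}

\begin{proof}
Choose $\xi\in S(x)\setminus S'$ with $\|\xi\|_z=\epsilon_{j'}$. Its existence gives $\ell(z)<1$, by \eqref{compare}. We claim that
\begin{equation}\label{back}
\zeta\text{ short and }\|\zeta\|_z<\epsilon_j\quad\Longrightarrow\quad\zeta\in S(x).
\end{equation}
By Lemma \ref{zass}(1) at $z$, such a $\zeta$ commutes with $S'\cup\{\xi\}$. The minimum sets of these elements intersect in $Y$, and $z$ projects to $x\in Y$. Lemma \ref{norm}(2) then gives $\|\zeta\|_x<\epsilon_j$. As $x$ is good, \eqref{back} follows.

If in addition $\|\zeta\|_z<\epsilon_{j'}$, then $\zeta\in S'$ by our choice of $z$. Hence $S(z)=S'$, so $Y(z)=Y'$ and $z$ is good.

Now consider two exits, with notation indexed accordingly. By \eqref{near} they have the same $Y'$ and $j'$. We have $\|\xi_2\|_{z_1}\leq e\,\epsilon_{j'}<\epsilon_{j_1}$, so $\xi_2\in S(x_1)$ by \eqref{back}. Thus $Y(x_1)\subset Y'\cap\Min(\xi_2)=Y(x_2)$, and equality holds by symmetry. Finally, $x_1,x_2$ are the projections of $z_1,z_2$ to this convex set, and projection is $1$-Lipschitz.
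\end{proof}

\begin{corollary}\label{count}
A separated set of good points in $\Sigma_s$ has at most $C\vol(M_{<2})$ elements, where $C=C(X,s)$.
\end{corollary}

\begin{proof}
Replace each point by an exit from it. The construction is $\Gamma$-equivariant, so Lemma \ref{exit} shows that we obtain a separated set of good points in $M$ of the same size. Put aside those that lie outside $\Sigma_s$, and repeat with the rest. The dimensions of the strata increase, so nothing is left after $d$ rounds.

The points put aside in any one round are separated, and satisfy $\sigma\geq s$ and $\ell<1$. The balls of radius $1/2$ around them are disjoint and lie in $M_{<2}$. By \eqref{compare}, their volumes are bounded below in terms of $X$ and $s$.
\end{proof}

\subsection{The homology of the singular strata}

A singular stratum may be very collapsed, but near its good points the collapse is only along flat tori.

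\begin{lemma}\label{flat}
Let $Z$ be a singular stratum, and let $T$ be the normal subgroup of $\Gamma_Z$ generated by $\exp S$. For $y\in Y$, the set $E(y)=\exp(\operatorname{span}S)\,y$ is a flat of positive dimension in $Y$. The group $T$ acts on it as a lattice of translations, and every point of $E(y)$ is within distance $1$ of $Ty$.
\end{lemma}

\begin{proof}
By Lemmas \ref{zass}(1) and \ref{norm}(1), the elements of $S$ and their adjoints at $y$ all commute. So the $\fp_y$-components of the elements of $S$ span an abelian subspace $\mathfrak a\subset T_yY$, and the exponentials of their $\fk_y$-components fix the flat $\exp(\mathfrak a)y$ pointwise. This flat is $E(y)$. Each $\exp\xi$, $\xi\in S$, translates it by the $\fp_y$-component of $\xi$, which has length less than $s\leq1/d$. The lemma follows, since $\Gamma$ acts freely and discretely and $\exp\xi\neq1$.
\end{proof}

\begin{proposition}\label{thin}
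For every $X$ and $s\leq s_0$, there is $C=C(X,s)$ such that all finite volume $X$-manifolds satisfy $\err_s(M)\leq C\vol(M_{<2})$.
\end{proposition}

\begin{proof}
Remove the singular strata from $M$ in order of increasing dimension. At each stage we remove a closed submanifold, so the Thom isomorphism gives
\begin{equation}\label{thom}
\err_s(M)\leq\sum_Z\dim H_*(\Gamma_Z\backslash Z;\mathcal O).
\end{equation}
Here $Z$ runs over the singular strata modulo $\Gamma$, and $\mathcal O$ is the orientation local system of the normal bundle. Since $Y$ is contractible, $\mathcal O$ is given by a character $\Gamma_Z\to\{\pm1\}$.

Let $\cN$ be a maximal separated set of good points in $\Sigma_s$. Let $\cN_Z$ be the set of its lifts that lie in $Z$, and let $n_Z$ be the number of $\Gamma_Z$-orbits in $\cN_Z$. Then $\sum n_Z=|\cN|$. By Corollary \ref{count}, it suffices to bound each term of \eqref{thom} by a constant times $n_Z$.

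For an orbit $\alpha=Ty\subset\cN_Z$, let $V_\alpha$ be the open $2$-neighborhood of $E(y)$ in $Y$. It is convex and $T$-invariant. It lies within distance $3$ of $Ty$, so $V_\alpha\subset Z$ by \eqref{near}. By maximality of $\cN$ and \eqref{near}, the union $U=\bigcup V_\alpha$ contains all good points of $Z$. It therefore contains a deformation retract of $Z$, and $H_*(\Gamma_Z\backslash U;\mathcal O)$ surjects onto $H_*(\Gamma_Z\backslash Z;\mathcal O)$.

We claim that each $V_{Ty}$ meets at most $D=D(X,s)$ of the sets $V_\alpha$. If it meets $V_\alpha$, then $\alpha$ has a point within distance $6$ of $y$. As $\cN$ is separated, such points lie over boundedly many points of $\cN$. Those over a given point have the form $\gamma y'$, with $y'\in\cN_Z$ fixed and $\gamma\in\Gamma_Z$. A logarithm of norm less than $s$ at $y'$ is short, and belongs to $S$ because $y'$ is good. By \eqref{pigeon}, the elements $\gamma$ thus lie in at most $C_0(s)$ cosets of $T$. This proves the claim.

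The group $\Gamma_Z/T$ permutes the indices $\alpha$ freely, with $n_Z$ orbits. So the tuples $(\alpha_0,\ldots,\alpha_p)$ with $\bigcap V_{\alpha_i}\neq\emptyset$ fall into at most $n_ZD^p$ orbits, and each has stabilizer $T$. Tensor the Mayer--Vietoris double complex of this cover \cite[\S VII.4]{Brown} over $\Gamma_Z$ with the character defining $\mathcal O$. Its terms are free $\Gamma_Z$-modules, so we get a spectral sequence
$$E^1_{pq}=\bigoplus_{\text{orbits}}H_q\big(T\backslash(V_{\alpha_0}\cap\cdots\cap V_{\alpha_p});\mathcal O\big)\ \Longrightarrow\ H_{p+q}(\Gamma_Z\backslash U;\mathcal O).$$
The intersections are convex, so their quotients are homotopy equivalent to tori of dimension at most $d$. The homology of each has total dimension at most $2^d$. Hence $\dim H_*(\Gamma_Z\backslash U;\mathcal O)\leq2^dn_Z(1+D+\cdots+D^d)$.
\end{proof}

\subsection{Rank one}

In rank one the thin part may take up a definite fraction of the volume, so we need a different estimate. The point is that a very short geodesic has many exits.

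\begin{proposition}\label{rankone}
Suppose that $\rank X=1$ and $d\geq4$. Given $\eta>0$, for all sufficiently small $s$ every finite volume $X$-manifold satisfies $\err_s(M)\leq\eta\vol(M)$.
\end{proposition}

\begin{proof}
In this proof, strata, good points and exits refer to the parameter $s_0$. In negative curvature an isometry has at most one axis. So by Lemma \ref{flat}, the nonempty sets $\Min(\xi)$ with $\xi$ short are lines, any two are equal or disjoint, and they are the singular strata. Thus $\Sigma_s\subset\Sigma_{s_0}$ is a union of $N$ disjoint closed geodesics, and $\err_s(M)\leq2N$ by \eqref{thom}.

Lift one of these geodesics to a line $Y$, and pick a good point $x\in Y$. Every unit normal vector $u$ at $x$ gives an exit $z(u)$, with $Y'=X$. Some element of $S(x)$ has norm less than $s$ at $x$. By Lemma \ref{norm}, the distance from $z(u)$ to $Y$ is therefore at least $L=\log(\epsilon_d/s)$.

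Trivialize the normal bundle of $Y$ by parallel transport. The stabilizer of $Y$ is cyclic, and acts orthogonally on the fiber $\BR^{d-1}$. Since $d-1\geq3$, it preserves a proper nonzero subspace $W$. Fix an integer $m\geq1$, and choose unit normals $u_0,\ldots,u_m$ at $x$ such that $u_i$ makes angle $i\pi/2m$ with $W$. We claim that if $s$ is small in terms of $X$ and $m$, the points $z(u_i)$ are more than $1$ apart in $M$.

Suppose that $\dist(z(u_i),\gamma z(u_j))\leq1$, with $i\neq j$ and $\gamma\in\Gamma$. By Lemma \ref{exit}, $\gamma Y=Y$ and $\dist(x,\gamma x)\leq1$. Let $c,c'$ be the rays with initial vectors $u_i$ and $\gamma u_j$. After parallel transport along $Y$, these vectors make an angle of at least $\pi/2m$. The distances from the two exits to $Y$ differ by at most $1$, so convexity gives $\dist(c(t),c'(t))\leq2$ for $0\leq t\leq L$. If this happened for arbitrarily small $s$, we could move $x$ to a fixed point of $X$ and pass to a limit. We would get two distinct rays that are orthogonal to a line and stay within distance $2$ forever. That is impossible in negative curvature, so the claim holds.

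By Lemma \ref{exit}, exits coming from different closed geodesics are also more than $1$ apart. We have found a separated set of $(m+1)N$ points, at each of which $\sigma\geq s_0$. By \eqref{compare}, $(m+1)N\leq C\vol(M)$ with $C=C(X)$. Now take $m$ large.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

Let $(M_n)$ be a BS-convergent sequence of finite volume $X$-manifolds, and put
$$\omega(s)=\limsup_{n\to\infty}\frac{\err_s(M_n)}{\vol(M_n)}.$$
We first show that the normalized Betti numbers converge whenever $\omega(s)\to0$ as $s\to0$. Given $s\leq s_0$ and $\eta>0$, take $s',a,a'$ from Proposition \ref{sandwich}, and then $\varphi$ from Proposition \ref{local}. For all $n$,
$$\Big|b_k(M_n)-\int_{M_n}\varphi\Big|\leq\err_s(M_n)+\err_{s'}(M_n)+\eta\vol(M_n).$$
The function $\varphi$ extends to a bounded continuous function on $\cM$, so its averages over the $M_n$ converge. The upper and lower limits of $b_k(M_n)/\vol(M_n)$ thus differ by at most $2(\omega(s)+\omega(s')+\eta)$. Since $s'\leq s$, this can be made arbitrarily small.

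If $\rank X=1$ and $d\geq4$, then $\omega(s)\to0$ by Proposition \ref{rankone}.

Suppose next that $\rank X\geq2$. A constant subsequence equal to $M$ has a BS-limit concentrated on pointed copies of $M$. A pairwise non-isometric subsequence has limit $X$, by Theorem \ref{rigid}. As all subsequences have the same limit, $(M_n)$ either is eventually constant up to isometry, or BS-converges to $X$. In the first case there is nothing to prove. In the second, $\omega(s)=0$ for all $s$, by Proposition \ref{thin}.

Finally, if $d=2$ and $\vol(M_n)\to\infty$, then $b_0$ and $b_2$ are at most one, and the Euler characteristic is a fixed multiple of the area. So all three normalized Betti numbers converge. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
For any $X$, Proposition \ref{thin} gives $\omega\equiv0$ along sequences that BS-converge to $X$, so their normalized Betti numbers converge. To identify the limit we argue as in \cite{ABBG}. There is a compact $X$-manifold \cite[Theorem 14.1]{Rag}, and its fundamental group is residually finite. Interleave $(M_n)$ with the covers given by a nested sequence of finite index normal subgroups with trivial intersection. The new sequence still BS-converges to $X$, and along the covers the limit is $b_k^{(2)}(X)$ by DeGeorge--Wallach \cite{DW}. The last assertion follows from Theorem \ref{rigid}.
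\end{proof}

\end{document}
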